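# A short proof of the $\ell_p$ theory of PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for spectral clustering depend on how accurately PCA embeds each individual sample. Abbe, Fan and Wang proved that the eigenvectors of a hollowed Gram matrix are close in $\ell_{2,p}$ norm to a linear function of that matrix, for $p$ up to the order of the signal-to-noise ratio. We give a short, self-contained proof of their theorem, in Hilbert spaces and under the same hypotheses. A deterministic inequality bounds the error in each row by the length of one low-dimensional projection of the corresponding column of the Gram matrix. The projection is independent of the sample in question, so a standard sub-Gaussian moment bound applies. The argument also allows larger $p$ and removes the extra condition imposed for principal component scores.

## 1 Introduction

### 1.1 Overview

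Spectral methods represent each data point by a row of an eigenvector matrix. A bound in spectral norm controls these rows only on average, whereas exponentially small clustering errors require control of all but an exponentially small fraction of them. Abbe, Fan and Wang [1] obtained such control for the model

$$x_i=\bar x_i+z_i,\qquad i\in[n],\tag{1.1}$$

with deterministic signals $\bar x_i$ and independent sub-Gaussian noises $z_i$. Let $G$ be the Gram matrix of the samples with its diagonal set to zero, and let $\bar G$ be the Gram matrix of the signals. Let $(U,\Lambda)$ and $(\bar U,\bar\Lambda)$ be corresponding groups of their eigenvectors and eigenvalues. The main theorem of [1] says that $UQ\approx G\bar U\bar\Lambda^{-1}$ in $\ell_{2,p}$ norm, for an orthogonal matrix $Q$.

We derive that theorem from one deterministic inequality. Deleting sample $m$ leaves a principal minor of $G$. Let $\Pi_m$ project onto the span of the minor's eigenvectors with large eigenvalues, together with the columns of $\bar U$ without their $m$-th entries. Let $g_m$ be the off-diagonal part of column $m$ of $G$. Then

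$$\big\|(UQ-G\bar U\bar\Lambda^{-1})_m\big\|\le\frac{8\eta}{\Delta}\,\|\Pi_m g_m\|\qquad\text{whenever }\eta\le\tfrac14,\tag{1.2}$$

where $\Delta$ is the eigengap and $\eta$ is the relative size of the perturbation. No eigenvector of $G$ appears on the right. Given the other samples, $\Pi_mg_m$ is a fixed low-rank linear map applied to $x_m$, so its moments are easy to bound.

### 1.2 A canonical example

Take $x_i=y_i\theta+z_i$ with labels $y_i=\pm1$ and $z_i\sim N(0,I_d)$. The leading eigenpair of $\bar G$ is $\bar u=y/\sqrt n$ and $\Delta=n\|\theta\|^2$. Write $\gamma^{-2}=\|\theta\|^4/(\|\theta\|^2+d/n)$ for the signal-to-noise ratio, and suppose $1\ll\gamma^{-2}\le n$.

With high probability, $\eta\lesssim\gamma$ and each $\Pi_m$ has rank at most two. In high dimension $\|g_m\|$ can be of order $\gamma\Delta$. Its projection is much shorter: at probability level $e^{-p}$, for $p\le n$, it has length $O((1+\gamma\sqrt p)\Delta/\sqrt n)$. So (1.2) gives an error of order $(\gamma+\gamma^2\sqrt p)/\sqrt n$ in a coordinate of size $1/\sqrt n$. This is negligible at $p=\gamma^{-2}$, the value used for clustering in [1].

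### 1.3 Related work

The proof in [1] builds on the leave-one-out eigenvector analysis of Abbe, Fan, Wang and Zhong [2]; see also [18] and the monograph [7]. Bounds in $\ell_{2,\infty}$ for Gram matrices with a deleted or imputed diagonal appear in [3, 5, 13, 19]. Recent work [12] combines resolvents with leave-one-out estimates. These papers use different hypotheses, and we know of no other proof of the full $\ell_{2,p}$ theorem.

Three works are closest to our argument.

- Erdős, Schlein and Yau [9] use the block form of the eigenvector equation to express a coordinate through inner products of a column with the eigenvectors of a minor. We start from the same equation.
- Zhang and Zhou [17, Theorem 2.1] bound the effect of deleting a sample on a singular subspace, using the projection of that sample onto the leave-one-out subspace. They need a singular value gap for the reduced matrix.
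- Bhardwaj and Vu [4] give a deterministic coordinate bound for a singular vector under a low-rank signal. It involves the projection of a noise row onto leave-one-out singular vectors, and assumes separation from the neighbouring leave-one-out singular values.

Controlling a row through such a projection is therefore not a new idea. Our contribution is the form (1.2). It bounds the whole linearization error for any isolated group of eigenvalues of a signal of any rank, and it never identifies or aligns a corresponding eigenspace of the minor.

The remaining tools are standard: the Sylvester equation bound of Davis and Kahan [8], the Gaussian linearization argument of Hsu, Kakade and Zhang [11], and nets and decoupling [15]. The treatment of $Q$ and of matrix square roots in Lemma B.1 follows familiar lines [1, 2, 14].

### 1.4 Organization of the paper

Section 2 states the results, Section 3 compares the proof with the original, and Section 4 comments on its scope. Appendix A collects elementary facts and Appendix B contains the proof. Appendix C derives the version of the theorem that [1] gives under relaxed conditions.

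### 1.5 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. For a matrix $A$, $A_m$ is row $m$ and $A_{-m}$ is $A$ without that row. We set $\|A\|_{2,p}=(\sum_m\|A_m\|^p)^{1/p}$. The operator $\mathcal H$ sets the diagonal of a square matrix to zero. For a random vector or operator $W$, $\|W\|_{L^q}=(\mathbb E\|W\|^q)^{1/q}$. Asymptotics are as $n\to\infty$, and $\lesssim$ hides constants independent of $n$.

Following [1, 16], for deterministic $b_n$ we write $W_n=O_{\mathbb P}(b_n;q_n)$ if there is a constant $C_1$ with the following property. For every $C>0$ there is $C'$ such that

$$\mathbb P(|W_n|>C'b_n)\le C_1e^{-Cq_n}\quad\text{for all large }n.$$

We write $o_{\mathbb P}(b_n;q_n)$ for $O_{\mathbb P}(w_nb_n;q_n)$ with some deterministic $w_n\to0$.

## 2 Main results

### 2.1 Basic setup

Let $X,\bar X,Z$ have rows $x_i^\top,\bar x_i^\top,z_i^\top$ as in (1.1). Put $G=\mathcal H(XX^\top)$ and $\bar G=\bar X\bar X^\top$, with eigenvalues $\lambda_j$ and $\bar\lambda_j$ in decreasing order. Fix $s\ge0$ and $r\ge1$. The diagonal matrices $\Lambda,\bar\Lambda$ hold the eigenvalues with indices $s+1,\dots,s+r$, and $U,\bar U\in\mathbb R^{n\times r}$ hold corresponding orthonormal eigenvectors. With $\bar\lambda_0=+\infty$ and $\bar\lambda_{n+1}=-\infty$, define

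$$\Delta=\min\{\bar\lambda_s-\bar\lambda_{s+1},\ \bar\lambda_{s+r}-\bar\lambda_{s+r+1}\},\qquad\kappa=\frac{\bar\lambda_1}{\Delta},\qquad\mu=\max\Big\{\frac{\|\bar X\|_{2,\infty}}{\|\bar X\|}\sqrt{\frac nr},\,1\Big\}.$$

As is implicit in [1], $0<\Delta<\infty$, and hence $\kappa\ge1$. The assumptions are those of [1].

**Assumption 2.1 (Incoherence).** $\kappa\mu\sqrt{r/n}\le\gamma\ll1/(\kappa\mu)$.

**Assumption 2.2 (Sub-Gaussianity).** The $z_i$ are independent and centered. For a constant $\alpha$ and some $\Sigma\succeq0$, we have $\mathbb Ee^{\langle u,z_i\rangle}\le e^{\alpha^2\langle\Sigma u,u\rangle/2}$ for all $u$ and $i$.

**Assumption 2.3 (Concentration).** $\sqrt n\max\{(\kappa\|\Sigma\|/\Delta)^{1/2},\ \|\Sigma\|_F/\Delta\}\le\gamma$.

Since $\|\bar X\|^2=\kappa\Delta$, Assumption 2.1 gives

$$\|\bar G\|_{2,\infty}\le\|\bar X\|\,\|\bar X\|_{2,\infty}\le\kappa\mu\sqrt{r/n}\,\Delta\le\gamma\Delta.\tag{2.1}$$

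It also gives $r\le\gamma^2n$, while $s\Delta^2\le\|\bar G\|_F^2\le n\gamma^2\Delta^2$. So $s+r<n$ for large $n$, and therefore $\bar\Lambda\succeq\Delta I$.

### 2.2 $\ell_{2,p}$ analysis of eigenspaces

Let $H=U^\top\bar U$. Let $Q=\operatorname{sgn}(H)$ be the orthogonal matrix obtained by replacing the singular values of $H$ with ones.

**Theorem 2.1** (Abbe, Fan and Wang [1, Theorem 2.1]). *Under Assumptions 2.1–2.3, if $2\le p\lesssim(\mu\gamma)^{-2}$, then*

$$\begin{aligned}
\|UQ-G\bar U\bar\Lambda^{-1}\|_{2,p}&=o_{\mathbb P}(\|\bar U\|_{2,p};p),\\
\|UQ-[\bar U+\mathcal H(ZX^\top)\bar U\bar\Lambda^{-1}]\|_{2,p}&=o_{\mathbb P}(\|\bar U\|_{2,p};p),\\
\|UQ\|_{2,p}&=O_{\mathbb P}(\|\bar U\|_{2,p};p).
\end{aligned}$$

*If also $\kappa^{3/2}\gamma\ll1$, then*

$$\begin{aligned}
\|U\Lambda^{1/2}Q-G\bar U\bar\Lambda^{-1/2}\|_{2,p}&=o_{\mathbb P}(\|\bar U\|_{2,p}\|\bar\Lambda^{1/2}\|;p),\\
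\|U\Lambda^{1/2}Q-[\bar U\bar\Lambda^{1/2}+\mathcal H(ZX^\top)\bar U\bar\Lambda^{-1/2}]\|_{2,p}&=o_{\mathbb P}(\|\bar U\|_{2,p}\|\bar\Lambda^{1/2}\|;p).
\end{aligned}$$

The matrix $\Lambda$ is positive definite outside a negligible event, on which $\Lambda^{1/2}$ may be defined arbitrarily. We prove the following quantitative form, in which $a=1$ gives eigenvectors and $a=1/2$ gives scores.

**Theorem 2.2.** *Under Assumptions 2.1–2.3, let $2\le p\lesssim n$, $a\in\{1/2,1\}$ and $\varepsilon=\kappa\mu\gamma+\gamma^2\sqrt{p/r}$. Then*

$$\|U\Lambda^{1-a}Q-G\bar U\bar\Lambda^{-a}\|_{2,p}=O_{\mathbb P}(\varepsilon\Delta^{1-a}\|\bar U\|_{2,p};p),\tag{2.2}$$

$$\|U\Lambda^{1-a}Q-[\bar U\bar\Lambda^{1-a}+\mathcal H(ZX^\top)\bar U\bar\Lambda^{-a}]\|_{2,p}=O_{\mathbb P}(\varepsilon\Delta^{1-a}\|\bar U\|_{2,p};p),\tag{2.3}$$

$$\|UQ-\bar U\|_{2,p}=O_{\mathbb P}\big((\kappa\mu\gamma+\gamma\sqrt{p/r})\|\bar U\|_{2,p};p\big).\tag{2.4}$$

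Theorem 2.1 follows at once. If $p\lesssim(\mu\gamma)^{-2}$, then $p\lesssim\gamma^{-2}\le n$ and $\gamma\sqrt p\lesssim1$, so $\varepsilon\lesssim\kappa\mu\gamma\to0$. For the scores, use $\Delta^{1/2}\le\|\bar\Lambda^{1/2}\|$. The condition $\kappa^{3/2}\gamma\ll1$ is not needed.

The four linear approximations in fact hold whenever $p\ll r\gamma^{-4}$ and $p\lesssim n$. Since $\|A\|_{2,\infty}\le\|A\|_{2,\log n}\le e\|A\|_{2,\infty}$, they hold in $\ell_{2,\infty}$ once $\gamma^4\log n\ll r$. The corresponding corollary in [1] assumes $(\mu\gamma)^2\log n\lesssim1$.

### 2.3 Extension to Hilbert spaces

As in [1], the samples may lie in a real separable Hilbert space $\mathbb H$, with $\Sigma$ of trace class. Read $X$ as the operator $h\mapsto(\langle x_i,h\rangle)_{i\le n}$, $\top$ as the adjoint, and $\|\cdot\|_F$ as the Hilbert–Schmidt norm. Both theorems hold in this setting, and the proofs below are written for it.

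## 3 Proof ideas

### 3.1 From spectral norm to rows

The error in (2.2) equals $GD_a$, where

$$D_a=U\Lambda^{-a}Q-\bar U\bar\Lambda^{-a}.$$

Classical perturbation theory makes $D_a$ small in spectral norm. Row $m$ of the error is $g_m^\top(D_a)_{-m}$, and the Cauchy–Schwarz inequality is wasteful because it charges for the full length of $g_m$.

However, the columns of $(D_a)_{-m}$ lie almost in the range of $\Pi_m$. For the $\bar U$ term this holds exactly, by construction. For the $U$ term, the eigenvector equation shows that the part of $U_{-m}$ outside this range has norm at most $4\eta\|U_m\|$. Thus only $\Pi_mg_m$ matters.

### 3.2 What is no longer needed

The original proof proceeds in four stages:

1. It reduces the problem to $\|G(UH-\bar U)\|_{2,p}$, using Lemma 1 of [2].
2. It compares $U$ with $n$ aligned leave-one-out bases, using Lemma 3 of [2], and solves a self-bounding inequality in $\ell_{2,p}$.
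3. It bounds the signal–noise and noise–noise products separately, using a Hanson–Wright inequality in Hilbert spaces [6].
4. It passes from $H$ to $Q$, and then to the scores, by further $\ell_{2,p}$ estimates.

Here Lemma B.2 replaces the first two stages. The last stage takes place in spectral norm, inside $D_a$. Every probabilistic estimate comes from the single moment bound in Fact A.3.

We can dispense with alignment because $\Pi_m$ is allowed to be larger than necessary. It keeps all eigenvalues of the minor above $\Delta/2$, whether or not there is a gap at that level. Its rank may far exceed $r$, but is $O(\|\bar G\|_F^2/\Delta^2)$. The cost of this rank is smaller, by a factor $\gamma$, than the term $\|\bar G\|_{2,p}$ that the bound already contains.

## 4 Discussion

The proof remains a leave-one-out argument, in that it conditions on all samples but one and uses a spectral subspace of a minor. The simplification is that only the dimension of this subspace has to be estimated.

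Lemmas B.1 and B.2 use no Gram structure beyond symmetry, the zero diagonal of $G$, and $\bar G\succeq0$. They therefore apply to other random matrices, given suitable moment bounds for $\Pi_mg_m$. We have not pursued this, nor revisited the clustering applications in [1].

## Appendix A. Useful facts

We use three textbook results [10, 15].

- *Weyl's inequality.* For symmetric $A,B$, we have $|\lambda_j(A)-\lambda_j(B)|\le\|A-B\|$.
- *Cauchy interlacing.* The $j$-th largest eigenvalue of a principal submatrix of a symmetric matrix $A$ is at most $\lambda_j(A)$.
- *Nets.* There is a set $\mathcal N$ of at most $5^n$ unit vectors in $\mathbb R^n$ such that $\|T\|\le2\max_{v\in\mathcal N}\|Tv\|$ for every linear map $T$ from $\mathbb R^n$ to a normed space.

**Fact A.1.** If $\|W\|_{L^q}\lesssim b$, then $W=O_{\mathbb P}(b;q)$, by Markov's inequality. By a union bound, $O_{\mathbb P}$ estimates can be added and multiplied, keeping the smaller of the two rates $q$. An event of probability $e^{-Cn}$ for every fixed $C$ and all large $n$ can be ignored at rates $q\lesssim n$.

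**Fact A.2** [8]. *Let $A,B$ be symmetric. Suppose the eigenvalues of $B$ lie in a bounded interval, and those of $A$ are at distance at least $\delta>0$ from it. Then $\|T\|\le\|AT-TB\|/\delta$ for every $T$.*

*Proof.* Shift $A$ and $B$ by the same multiple of the identity so that the interval is $[-w,w]$. Then $\|AT\|\ge(w+\delta)\|T\|$ and $\|TB\|\le w\|T\|$. ∎

**Fact A.3** [11]. *Let $W$ be a random vector in a separable Hilbert space with $\mathbb Ee^{\langle u,W\rangle}\le e^{\langle Su,u\rangle/2}$ for all $u$, where $S\succeq0$ is of trace class. For $q\ge2$,*

$$\|W\|_{L^q}\lesssim\sqrt{\operatorname{Tr}S}+\sqrt{q\|S\|}.\tag{A.1}$$

*Consequently, under Assumption 2.2, every deterministic bounded operator $A$ from $\mathbb H$ to a separable Hilbert space satisfies*

$$\|Az_m\|_{L^q}\lesssim\|A\Sigma^{1/2}\|_F+\sqrt q\,\|A\Sigma^{1/2}\|,\tag{A.2}$$

$$\|AZ^\top\|_{L^n}\lesssim\|A\Sigma^{1/2}\|_F+\sqrt n\,\|A\Sigma^{1/2}\|.\tag{A.3}$$

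*Proof.* By projection and monotone convergence we may assume that $W$ is finite-dimensional. If $S=0$ then $W=0$ almost surely. Otherwise put $h=1/(2\|S\|)$ and take an independent standard Gaussian vector $w$. Then

$$\mathbb Ee^{h\|W\|^2/2}=\mathbb Ee^{\sqrt h\langle w,W\rangle}\le\mathbb Ee^{h\langle Sw,w\rangle/2}=\det(I-hS)^{-1/2}\le e^{h\operatorname{Tr}S}.$$

Hence $\mathbb P(\|W\|^2>2\operatorname{Tr}S+4t\|S\|)\le e^{-t}$ for $t\geq0$, and integration gives (A.1).

Taking $S=\alpha^2A\Sigma A^\top$ gives (A.2). By independence, the same $S$ works for $AZ^\top v=A\sum_iv_iz_i$ when $\|v\|=1$. So (A.3) follows from $\mathbb E\|AZ^\top\|^n\le10^n\max_{v\in\mathcal N}\mathbb E\|AZ^\top v\|^n$. ∎

## Appendix B. Proof of Theorem 2.2

Put

$$E=G-\bar G,\qquad\eta=\frac{\|E\|+\|\bar G\|_{2,\infty}}{\Delta}.$$

Let $G^{(m)}$ be $G$ without row and column $m$. Let $g_m=X_{-m}x_m$ be column $m$ of $G$ without its zero diagonal entry, so that $\|g_m\|\le\eta\Delta$. Define $\Pi_m$ as the orthogonal projection of $\mathbb R^{n-1}$ onto the span of

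- the eigenvectors of $G^{(m)}$ with eigenvalue greater than $\Delta/2$, and
- the columns of $\bar U_{-m}$.

It is a Borel function of $G^{(m)}$, so it depends only on $\{z_j\}_{j\ne m}$.

The first two lemmas are deterministic. In both, $a\in\{1/2,1\}$ and $D_a=U\Lambda^{-a}Q-\bar U\bar\Lambda^{-a}$.

**Lemma B.1.** *If $\eta\le1/4$, then $\Lambda\succeq\frac34\Delta I$ and $\|D_a\|\le5\eta\Delta^{-a}$.*

**Lemma B.2.** *If $\eta\le1/4$, then for every $m$,*

$$\|(GD_a)_m\|\le8\eta\Delta^{-a}\|\Pi_mg_m\|\qquad\text{and}\qquad\operatorname{rank}\Pi_m\le17\|\bar G\|_F^2/\Delta^2.$$

For the third lemma, define vectors $\beta,\xi\in\mathbb R^n$ and a number $\tau$ by

$$\beta_m=\|Z\bar x_m\|,\qquad\xi_m=\|\Pi_mX_{-m}z_m\|,\qquad\tau=\|\bar X\Sigma^{1/2}\|+\|\Sigma\|_F+\sqrt n\|\Sigma\|.$$

When $\gamma\le1$, Assumption 2.3 bounds each term of $\tau$ by $\gamma\Delta/\sqrt n$. Thus $\tau\le3\gamma\Delta/\sqrt n$.

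**Lemma B.3.** *Suppose Assumptions 2.2 and 2.3 hold, $\|\bar G\|_{2,\infty}\le\gamma\Delta$ and $\gamma\to0$. Then $\eta=O_{\mathbb P}(\gamma;n)$, and for $p\ge2$,*

$$\|\beta\|_p=O_{\mathbb P}\big(\sqrt{n+p}\,\|\bar X\Sigma^{1/2}\|_{2,p};p\big),\qquad\|\xi\|_p=O_{\mathbb P}\big(\gamma\|\bar G\|_{2,p}+n^{1/p}\sqrt p\,\tau;\ p\wedge n\big).$$

### B.1 Deduction of the theorem

By (2.1), Lemma B.3 applies. Since $\gamma\to0$, Fact A.1 lets us work on the event $\{\eta\le1/4\}$. Write $\omega=\Delta\|\bar U\|_{2,p}$. We first record three deterministic bounds.

Since $g_m=\bar X_{-m}\bar x_m+Z_{-m}\bar x_m+X_{-m}z_m$, we have $\|\Pi_mg_m\|\le\|\bar G_m\|+\beta_m+\xi_m$. Lemma B.2 gives

$$\|U\Lambda^{1-a}Q-G\bar U\bar\Lambda^{-a}\|_{2,p}\le8\eta\Delta^{-a}\big(\|\bar G\|_{2,p}+\|\beta\|_p+\|\xi\|_p\big).\tag{B.1}$$

Next, $G-\bar G-\mathcal H(ZX^\top)=\mathcal H(\bar XZ^\top)-\operatorname{diag}(\bar G)$. Row $m$ of $\mathcal H(\bar XZ^\top)$ has norm at most $\beta_m$, and $\bar G_{mm}\le\gamma\Delta$. Multiplying by $\bar U$ gives

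$$\|G\bar U-\bar U\bar\Lambda-\mathcal H(ZX^\top)\bar U\|_{2,p}\le\|\beta\|_p+\gamma\omega.\tag{B.2}$$

Finally, row $m$ of $\mathcal H(ZX^\top)\bar U$ is $(X_{-m}z_m)^\top\bar U_{-m}$, and $\bar U_{-m}=\Pi_m\bar U_{-m}$. So

$$\|\mathcal H(ZX^\top)\bar U\|_{2,p}\le\|\xi\|_p.\tag{B.3}$$

It remains to insert the assumptions. For $p\ge2$, Hölder's inequality gives $\|A\|_{2,p}\ge n^{1/p-1/2}\|A\|_F$ for any $A$ with $n$ rows. In particular $\omega\ge n^{1/p}\sqrt{r/n}\,\Delta$. Together with (2.1), the bound $\|\bar x_m\|\le\mu\sqrt{\kappa\Delta r/n}$ and Assumption 2.3, this yields

$$\|\bar G\|_{2,p}\le\kappa\mu\,\omega,\qquad\sqrt n\,\|\bar X\Sigma^{1/2}\|_{2,p}\le\mu\gamma\,\omega,\qquad n^{1/p}\sqrt p\,\tau\le3\gamma\sqrt{p/r}\,\omega.$$

As $p\lesssim n$, Lemma B.3 now reads

$$\eta=O_{\mathbb P}(\gamma;p),\qquad\|\beta\|_p=O_{\mathbb P}(\mu\gamma\,\omega;p),\qquad\|\xi\|_p=O_{\mathbb P}\big((\kappa\mu\gamma+\gamma\sqrt{p/r})\,\omega;p\big).$$

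Substituting these into (B.1) proves (2.2). Adding (B.2) and using $\|\bar\Lambda^{-a}\|\le\Delta^{-a}$ proves (2.3). Combining (2.3) for $a=1$ with (B.3) proves (2.4). ∎

### B.2 Proof of Lemma B.1

Weyl's inequality gives $|\lambda_j-\bar\lambda_j|\le\Delta/4$, so $\Lambda\succeq\frac34\Delta I$. It also shows that the remaining eigenvalues $\Lambda_\perp$ of $G$ are at distance at least $\frac34\Delta$ from $[\bar\lambda_{s+r},\bar\lambda_{s+1}]$. Let $U_\perp$ hold their eigenvectors. Apply Fact A.2 to

$$\Lambda_\perp(U_\perp^\top\bar U)-(U_\perp^\top\bar U)\bar\Lambda=U_\perp^\top E\bar U.$$

This gives $\|UH-\bar U\|=\|U_\perp^\top\bar U\|\le2\eta$. The singular values of $H$ lie in $[0,1]$, so

$$\|Q-H\|\le\|I-H^\top H\|=\|U_\perp^\top\bar U\|^2\le4\eta^2\le\eta.$$

Put $T_a=\Lambda^aH-H\bar\Lambda^a$. Then $T_1=U^\top E\bar U$ and $\Lambda^{1/2}T_{1/2}+T_{1/2}\bar\Lambda^{1/2}=T_1$. Fact A.2 applies to the last equation with $B=-\bar\Lambda^{1/2}$ and $\delta=\Delta^{1/2}$. Hence $\|T_a\|\le\eta\Delta^a$ for both values of $a$. The identity

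$$D_a=U\Lambda^{-a}(Q-H)-U\Lambda^{-a}T_a\bar\Lambda^{-a}+(UH-\bar U)\bar\Lambda^{-a}$$

now gives $\|D_a\|\le(\frac43+\frac43+2)\eta\Delta^{-a}\le5\eta\Delta^{-a}$. ∎

### B.3 Proof of Lemma B.2

Write $g=g_m$ and $\Pi=\Pi_m$. As $G_{mm}=0$, the equation $GU=U\Lambda$ splits into

$$g^\top U_{-m}=U_m\Lambda,\qquad G^{(m)}U_{-m}-U_{-m}\Lambda=-gU_m.\tag{B.4}$$

Let $V$ hold orthonormal eigenvectors of $G^{(m)}$ for all eigenvalues at most $\Delta/2$. Multiply the second equation by $V^\top$. Since $\Lambda\succeq\frac34\Delta I$, Fact A.2 applies with $A=V^\top G^{(m)}V$, $B=\Lambda$ and $\delta=\Delta/4$. It gives $\|V^\top U_{-m}\|\le4\eta\|U_m\|$. The range of $I-\Pi$ lies in the range of $V$, so

$$\|g^\top(I-\Pi)U_{-m}\|\le4\eta^2\Delta\|U_m\|.\tag{B.5}$$

The first equation in (B.4) and $4\eta^2\le1/4$ then give

$$\tfrac34\Delta\|U_m\|\le\|g^\top U_{-m}\|\le\|\Pi g\|+\tfrac14\Delta\|U_m\|.$$

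Thus $\Delta\|U_m\|\le2\|\Pi g\|$, and the right side of (B.5) is at most $8\eta^2\|\Pi g\|$. Since $(I-\Pi)\bar U_{-m}=0$,

$$(GD_a)_m=(\Pi g)^\top(D_a)_{-m}+g^\top(I-\Pi)U_{-m}\Lambda^{-a}Q.$$

By Lemma B.1, the norm of this row is at most

$$\big(5\eta+\tfrac43\cdot8\eta^2\big)\Delta^{-a}\|\Pi g\|\le8\eta\Delta^{-a}\|\Pi g\|.$$

For the rank, interlacing and Weyl's inequality give

$$\operatorname{rank}\Pi\le r+\#\{j:\lambda_j>\Delta/2\}\le r+\#\{j:\bar\lambda_j>\Delta/4\}\le(1+16)\|\bar G\|_F^2/\Delta^2.\qquad∎$$

### B.4 Proof of Lemma B.3

Let $\sigma=\|\bar X\Sigma^{1/2}\|+\|Z\Sigma^{1/2}\|$. By (A.3) with $A=\Sigma^{1/2}$, we have $\|\sigma\|_{L^n}\lesssim\tau$.

**The bound on $\eta$.** Put $Y=\bar X+Z/2$ and $M=\mathcal H(ZY^\top)$, so that $E=M+M^\top-\operatorname{diag}(\bar G)$. For $J\subseteq[n]$, let $P_J$ be the coordinate projection onto $J$. Comparing entries shows that

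$$M=4\cdot2^{-n}\sum_{J\subseteq[n]}(P_JZ)(P_{J^c}Y)^\top.$$

For fixed $J$, the operator $A=P_{J^c}Y$ is independent of $P_JZ$. It has rank at most $n$, and $\|A\Sigma^{1/2}\|\le\sigma$. The rows of $P_JZ$ satisfy Assumption 2.2. Applying (A.3) conditionally on $A$, each summand has $L^n$ norm

$$\lesssim\sqrt n\,\|A\Sigma^{1/2}\|_{L^n}\le\sqrt n\,\|\sigma\|_{L^n}\lesssim\gamma\Delta.$$

So $\|M\|_{L^n}\lesssim\gamma\Delta$. Since $\|\operatorname{diag}(\bar G)\|\le\|\bar G\|_{2,\infty}\le\gamma\Delta$, we obtain $\|\eta\|_{L^n}\lesssim\gamma$.

**The bound on $\beta$.** The vector $Z\bar x_m$ satisfies the hypothesis of (A.1) with $S=\alpha^2\|\Sigma^{1/2}\bar x_m\|^2I_n$. Hence $\|\beta_m\|_{L^p}\lesssim\sqrt{n+p}\,\|\Sigma^{1/2}\bar x_m\|$. Sum the $p$-th powers over $m$ and apply Fact A.1.

**The bound on $\xi$.** Condition on $\{z_j\}_{j\ne m}$. This fixes $\Pi_mX_{-m}$, as well as $k_m=\operatorname{rank}\Pi_m$ and $\sigma_m=\|X_{-m}\Sigma^{1/2}\|$. By (A.2), we can write

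$$\xi_m=(\sqrt{k_m}+\sqrt p)\,\sigma_m\,\zeta_m\qquad\text{with}\qquad\|\zeta_m\|_{L^p}\lesssim1.$$

(If $\sigma_m=0$, then $\xi_m=0$ almost surely and we take $\zeta_m=0$.) Summing $p$-th moments gives $\|\zeta\|_p=O_{\mathbb P}(n^{1/p};p)$.

We always have $\sigma_m\le\sigma$. On $\{\eta\le1/4\}$, Lemma B.2 bounds every $k_m$. Therefore

$$\|\xi\|_p=O_{\mathbb P}\big(n^{1/p}\tau\,(\|\bar G\|_F/\Delta+\sqrt p);\ p\wedge n\big).$$

To finish, note that $n^{1/p}\tau\|\bar G\|_F/\Delta\le3\gamma\,n^{1/p-1/2}\|\bar G\|_F\le3\gamma\|\bar G\|_{2,p}$. ∎

## Appendix C. More on $\ell_{2,p}$ analysis of eigenspaces

Appendix B of [1] gives a version of the theorem under relaxed conditions. The same argument proves it, without the powers of $\kappa$ that appear there. We state explicitly the condition $s+r<n$, which ensures the bound $\bar\Lambda\succeq\Delta I$ used in both proofs.

**Theorem C.1.** *Let $s+r<n$ and $p\ge2$. Suppose Assumptions 2.2 and 2.3 hold, $\|\bar G\|_{2,\infty}\le\gamma\Delta$, $\gamma\to0$, and*

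$$\sqrt{np}\,\|\bar X\Sigma^{1/2}\|_{2,p}+n^{1/p}\sqrt{rp}\,\max\{\|\Sigma\|_F,\sqrt n\|\Sigma\|\}\lesssim\Delta\|\bar U\|_{2,p}.$$

*Then, for $a\in\{1/2,1\}$,*

$$\begin{aligned}
\|U\Lambda^{1-a}Q-G\bar U\bar\Lambda^{-a}\|_{2,p}&=O_{\mathbb P}\big(\gamma\Delta^{1-a}\|\bar U\|_{2,p}+\gamma\Delta^{-a}\|\bar G\|_{2,p};\ p\wedge n\big),\\
\|UQ\|_{2,p}&=O_{\mathbb P}\big(\|\bar U\|_{2,p}+\gamma\Delta^{-1}\|\bar G\|_{2,p};\ p\wedge n\big).
\end{aligned}$$

*Proof.* The three lemmas and (B.1)–(B.3) hold under these hypotheses. We have $n+p\le np$ and

$$n^{1/p}\|\bar X\Sigma^{1/2}\|\le n^{1/p}\|\bar X\Sigma^{1/2}\|_F\le\sqrt n\,\|\bar X\Sigma^{1/2}\|_{2,p}.$$

So Lemma B.3 gives $\|\beta\|_p+\|\xi\|_p=O_{\mathbb P}(\omega+\gamma\|\bar G\|_{2,p};\ p\wedge n)$. The first claim follows from (B.1). The second follows from the first with $a=1$, together with (B.2) and (B.3). ∎

## References

[1] E. Abbe, J. Fan and K. Wang. An $\ell_p$ theory of PCA and spectral clustering. *Ann. Statist.* 50 (2022), 2359–2385. arXiv:2006.14062, April 2022 version.

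[2] E. Abbe, J. Fan, K. Wang and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020).

[3] J. Agterberg, Z. Lubberts and C. Priebe. Entrywise estimation of singular vectors of low-rank matrices with heteroskedasticity and dependence. arXiv:2105.13346.

[4] A. Bhardwaj and V. Vu. Matrix perturbation: Davis–Kahan in the infinity norm. *SODA* 2024. arXiv:2304.00328.

[5] C. Cai, G. Li, Y. Chi, H. V. Poor and Y. Chen. Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. *Ann. Statist.* 49 (2021).

[6] X. Chen and Y. Yang. Hanson–Wright inequality in Hilbert spaces with application to $K$-means clustering for non-Euclidean data. *Bernoulli* 27 (2021).

[7] Y. Chen, Y. Chi, J. Fan and C. Ma. Spectral methods for data science: a statistical perspective. *Found. Trends Mach. Learn.* 14 (2021).

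[8] C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7 (1970).

[9] L. Erdős, B. Schlein and H.-T. Yau. Semicircle law on short scales and delocalization of eigenvectors for Wigner random matrices. *Ann. Probab.* 37 (2009).

[10] R. A. Horn and C. R. Johnson. *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.

[11] D. Hsu, S. M. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17 (2012).

[12] F. Liu, Ke Wang and W. Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.

[13] M. Pensky. Davis–Kahan theorem in the two-to-infinity norm and its application to perfect clustering. arXiv:2411.11728.

[14] B. A. Schmitt. Perturbation bounds for matrix square roots and Pythagorean sums. *Linear Algebra Appl.* 174 (1992).

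[15] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[16] Kaizheng Wang. Some compact notations for concentration inequalities and user-friendly results. Preprint, 2019.

[17] A. Y. Zhang and H. H. Zhou. Leave-one-out singular subspace perturbation analysis for spectral clustering. *Ann. Statist.* 52 (2024), 2004–2033.

[18] Y. Zhong and N. Boumal. Near-optimal bounds for phase synchronization. *SIAM J. Optim.* 28 (2018).

[19] Y. Zhou and Y. Chen. Deflated HeteroPCA: overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198.
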